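\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The Coxeter Graph and the Moduli of\\ Singular Curves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kemeny's theorem that the map sending an immersed curve on a polarized K3 surface to its normalization is generically finite on some component of the moduli space, and we improve the bounds on the genus. The proof starts from one configuration of $26$ rational curves on one K3 surface of Picard number $20$. A deformation which fixes the stable model of this configuration keeps twenty independent classes algebraic, and so cannot move the surface. The case of smooth curves is not assumed.
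\end{abstract}

\section{Introduction}
This article is concerned with the following question about complex K3 surfaces.
\begin{quest}
Let a singular curve move together with the K3 surface containing it, keeping its geometric genus fixed. Must its normalization vary in moduli?
\end{quest}

\subsection{The moduli map}
We use the notation of \cite{kemeny}. For $g\geq 3$, $k\geq 1$ and $n\geq 0$, put
$$p(g,k):=k^2(g-1)+1,\qquad h:=p(g,k)-n.$$
The points of the stack $\mathcal{T}^n_{g,k}$ are pairs $(f\colon C\to X,L)$. Here $X$ is a K3 surface, $L$ is a primitive ample line bundle with $L^2=2g-2$, and $f$ is an unramified map from a smooth connected curve of genus $h$, birational onto a member of $|kL|$. This stack is smooth of dimension $19+h$. The moduli map
$$\eta\colon \mathcal{T}^n_{g,k}\to\mathcal{M}_h,\qquad (f\colon C\to X,L)\mapsto [C],$$
can therefore be generically finite only for $h\geq 11$.

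For $n=0$ and $k=1$, Mori and Mukai proved that $\eta$ is generically finite exactly when $g=11$ or $g\geq 13$, \cite{mori-mukai}, \cite{mukai-fano}. Ciliberto, Lopez and Miranda gave another proof, \cite{clm}, and treated $n=0$, $k\geq 2$, $g\geq 7$, \cite{clm2}. Kemeny extended generic finiteness to singular curves in \cite{kemeny}. We prove his result in the following sharper form, beginning with primitive classes.

\begin{thm}\label{prim}
Let $k=1$. Suppose that $h\geq 13$, or that $h=12$ and either $g=17$ or $g\geq 20$. Then $\eta$ is generically finite on some component $I$ of $\mathcal{T}^n_{g,1}$. The source of a general member of $I$ has gonality at least four.
\end{thm}

For multiples of the polarization the bound is uniform.

\begin{thm}\label{nonprim}
Let $k\geq 2$, $g\geq 7$ and $h\geq 12$. Then $\eta$ is generically finite on some component $I$ of $\mathcal{T}^n_{g,k}$. The source of a general member of $I$ has gonality at least four.
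\end{thm}

These statements contain \cite[Thms.\ 1.1, 1.2]{kemeny}. For $k=1$ the hypothesis there is $h\geq 12$ if $g\equiv 5 \bmod 6$, and $h\geq 13$ or $h\geq 15$ otherwise. For $k\geq 2$ it is $g\geq 8$, together with a lower bound on $h$ between $15$ and $18$.

Ciliberto, Flamini, Galati and Knutsen independently proved generic finiteness by degenerating to unions of scrolls, \cite{cfgk}. Their ranges are $k=1$, $h\geq 15$; $2\leq k\leq 4$, $g\geq 15$, $h\geq 16$; and $k\geq 5$, $g\geq 7$, $h\geq 11$. They reproved the first of these using logarithmic differentials in \cite{cfgk2}. We do not recover their case $h=11$, nor their results on dominance in lower genus.

\subsection{The method}
The outline of our argument is Kemeny's. One finds a curve of genus $11$ at which the fibre of $\eta$ is finite, attaches further curves to reach the class $kL$, smooths the resulting stable map, and then raises the genus one node at a time. The use of a tail of genus one to reach $h=12$ is also his. In \cite{kemeny} the first step rests on Mukai's reconstruction of the surface as a quadric hull and on the theory of special pencils on K3 sections, and the second on a series of lattice-polarized families.

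We replace the first step by a period argument. Suppose that a stable curve of genus $11$ consists of rational curves, each carrying three nodes. Then it has $20$ components, and $20$ is also the Hodge number $h^{1,1}$ of a K3 surface. If the curve lies on a K3 surface and the classes of its components are independent, then the surface cannot deform while the curve stays fixed. In Section \ref{eleven} we find such a curve, up to stabilization, on the elliptic modular surface for $\Gamma_1(7)$. The same surface carries all the curves needed for the second step, for every $g$ and $k$, as we show in Section \ref{finite}. Apart from the description of this surface, we use only the local Torelli theorem, elementary deformation theory, and standard facts about the trigonal locus.

Stable curves of the above kind are the graph curves of Bayer and Eisenbud, \cite{graph}. They occur in \cite{clm} in a different role, as sections of unions of planes on which Gaussian maps are computed. The configuration of $28$ curves from which we start is well known, see \cite{ujikawa}, \cite[\S 8.7]{degtyarev}.

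\section{A graph curve of genus eleven}\label{eleven}
The goal of this section is Corollary \ref{seed}, which supplies the curve used in all later constructions.

By an \emph{immersion} we mean an unramified morphism $f\colon B\to X$ from a connected projective nodal curve to a K3 surface. Thus $f$ is an embedding analytically locally on $B$. Its \emph{genus} is the arithmetic genus $h$ of $B$. Let $\Def(f)$ be the Kuranishi space of $f$, in which both $B$ and $X$ vary, \cite{flenner}. If $f$ defines a point of $\mathcal{T}^n_{g,k}$, then $\Def(f)$ is a local chart for this stack.

For $h\geq 2$, stabilizing the source gives a holomorphic map $\Def(f)\to\overline{M}_h$. We call $f$ \emph{isolated} if it is an isolated point of its fibre. By semicontinuity of fibre dimension, small deformations of an isolated immersion are isolated. A family of isomorphic stable curves over a small disc is trivial. Hence $f$ is isolated if and only if every deformation $f_t\colon B_t\to X_t$ over a small disc, whose family of stable models is trivial, is itself trivial.

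Let $Y\to\proj^1$ be the minimal elliptic surface defined by Tate's normal form for a point $(0,0)$ of order seven,
$$y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2 .$$
The discriminant is $t^7(t-1)^7(t^3-8t^2+5t+1)$, and $Y$ is a K3 surface with fibres of type $I_7$ over $0,1,\infty$, see \cite[Ex.\ 9]{schuett}. Write $F$ for the class of a fibre and $s_i$, $i\in\Z/7$, for the multiples of $(0,0)$. Being torsion sections, the $s_i$ are pairwise disjoint.

We recall how they meet the reducible fibres. Number the components of each $I_7$ fibre cyclically, starting with $0$ at $s_0$, and let $s_1$ meet those numbered $\nu_1,\nu_2,\nu_3$. Since $s_1$ has height zero, the height formula \cite[\S 11]{schuett-shioda} reads $\sum\nu_j(7-\nu_j)/7=4$. The only solution, up to order, is $\pm1,\pm2,\pm3$. The section $s_i$ meets the components numbered $i\nu_j$, which we call $a_i,b_i,c_i$. With the three fibres suitably ordered, their components in cyclic order are then
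\begin{equation}\label{cycles}
\begin{gathered}
a_0,\ a_1,\ a_2,\ a_3,\ a_4,\ a_5,\ a_6;\\
b_0,\ b_2,\ b_4,\ b_6,\ b_1,\ b_3,\ b_5;\\
c_0,\ c_3,\ c_6,\ c_2,\ c_5,\ c_1,\ c_4.
\end{gathered}
\end{equation}
Each of the $28$ smooth rational curves $s_i,a_i,b_i,c_i$ meets exactly three others, transversally. Their dual graph is the Coxeter graph. The section $s_0$ and the fibre components span a lattice of rank $2+3\cdot 6=20$, so they span $\Pic(Y)_{\Q}$ and $H^{1,1}(Y)$.

Let $G\subset Y$ be the union of the $26$ curves other than $s_0$ and $a_3$. Setting $S:=s_1+\dots+s_6$, the class of $G$ is
$$H:=S+3F-a_3 .$$
We have $H^2=20$, so $G$ has genus $11$. The six pairwise disjoint curves
$$a_0,\ b_0,\ c_0,\ a_2,\ a_4,\ s_3$$
carry two nodes of $G$ each, and we call them \emph{bivalent}. The other twenty components are \emph{trivalent}. Suppose that each bivalent curve is assigned to one of its two neighbours in $G$. For a trivalent curve $R$, let $R^+$ be the sum of $R$ and the curves assigned to it.

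\begin{lem}\label{span}
For every assignment, the twenty classes $R^+$ span $\Pic(Y)_{\Q}$.
\end{lem}
\begin{proof}
Let $V$ be bivalent. Then $R^+\cdot V$ is $-1$ if $V$ is assigned to $R$, is $1$ if $R$ is the other neighbour of $V$, and is $0$ otherwise. So the reflection $D\mapsto D+(D\cdot V)V$ reassigns $V$ and changes nothing else. It is therefore enough to treat one assignment. We take the one whose classes are
$$a_0+a_1+a_2,\quad a_4+a_5,\quad b_5+b_0,\quad c_4+c_0,\quad c_3+s_3$$
and the remaining fifteen components of $G$.

Let $\xi\in\Pic(Y)_{\Q}$ be orthogonal to these classes. Those involving a curve $b_i$ add up to $F$, and those involving a curve $c_i$ add up to $F+s_3$. Hence $\xi$ is also orthogonal to $F$, $s_3$ and $c_3$. As $\xi\cdot F=0$ and $\sum a_i\sim\sum b_i\sim\sum c_i$, we may write
$$\xi=\sum_{i=0}^{6}(x_ia_i+y_ib_i+z_ic_i),\qquad y_0=z_0=0 .$$
The product of $\xi$ with a fibre component is the second difference of the coefficients along the corresponding cycle. Since $\xi$ is orthogonal to the five middle curves in each of the last two rows of \eqref{cycles}, the coefficients along these rows are arithmetic progressions. That is, for some $\beta,\gamma\in\Q$,
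$$(y_0,\dots,y_6)=\beta\,(0,4,1,5,2,6,3),\qquad (z_0,\dots,z_6)=\gamma\,(0,5,3,1,6,4,2).$$
Orthogonality to $s_i$ gives $x_i=-y_i-z_i$ for $1\leq i\leq 6$. Orthogonality to $a_4+a_5$, to $a_6$ and to $a_0+a_1+a_2$ gives, in turn,
\begin{equation}\label{diff}
x_4-x_3=x_6-x_5=x_0-x_6=x_3-x_2 .
\end{equation}
Substituting in the first, second and fourth terms, we find
$$3\beta-5\gamma=3\beta+2\gamma=-4\beta+2\gamma .$$
Thus $\beta=\gamma=0$. It follows that $x_1=\dots=x_6=0$, and then $x_0=0$ by \eqref{diff}. So $\xi=0$, which proves the lemma because the intersection form is nondegenerate.
\end{proof}

\begin{prop}\label{rigid}
The inclusion $G\hookrightarrow Y$ is isolated.
\end{prop}
\begin{proof}
Let $G_t\subset Y_t$ be a deformation over a small disc whose family of stable models is trivial. Stabilization contracts each bivalent curve to a node and is an isomorphism elsewhere. So every node of $G$ not on a bivalent curve persists in the family. For a bivalent curve $V$, the smoothing parameter of the node to which it contracts is the product of the smoothing parameters of the two nodes on $V$. At least one of these two nodes therefore persists. Choose one which does, and assign $V$ to the neighbour through its other node.

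Separate the branches of $G_t$ along the six chosen nodes and along all nodes not on a bivalent curve. The family splits into twenty families of curves of arithmetic genus zero, with central fibres $R^+$. The classes $R^+$ thus remain algebraic on $Y_t$. By Lemma \ref{span}, the line $H^{2,0}(Y_t)$ is orthogonal to $H^{1,1}(Y)$, so it lies in the plane $H^{2,0}(Y)\oplus H^{0,2}(Y)$. This plane contains only two isotropic lines. Hence the period is constant, and the family $Y_t$ is trivial by the local Torelli theorem. Finally, $G_t\subset Y$ is a union of rational curves. These do not move, as $Y$ is not uniruled, and so $G_t=G$.
\end{proof}

Fix a smooth fibre $E$ of $Y\to\proj^1$.

\begin{cor}\label{seed}
There is a smooth connected curve $C\in|H|$ of genus $11$ such that $C\hookrightarrow Y$ is isolated, and such that $C$ meets the union of $E$ and the $28$ curves transversally, at smooth points of that union.
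\end{cor}
\begin{proof}
The dual graph of $G$ is built from the cycles $(b_i)$ and $(c_i)$ by adding six paths $b_is_ic_i$, then the path $s_4a_4a_5a_6a_0a_1a_2s_2$, and then three more edges. So every edge lies on a cycle. A cycle defines a section of $\omega_G$ which has the form $du/u$ on each of its components, with poles at the nodes of the cycle, and is zero on the other components. These sections generate $\omega_G=\mathcal{O}_G(H)$. Since $H^1(\mathcal{O}_Y)=0$, the system $|H|$ is base point free. By Bertini's theorem and Proposition \ref{rigid}, a general member close to $G$ has the required properties.
\end{proof}

\begin{remark}
The class $H$ is primitive, because $H\cdot a_1=1$. Together with Lemma \ref{smoothing} below, the corollary therefore reproves the theorem of Mori and Mukai that a general curve of genus $11$ lies on a K3 surface.
\end{remark}

\section{Generic finiteness of the moduli map}\label{finite}
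We now pass from the curve $C$ to all the cases of the two theorems. Call a triple $(g,k,h)$ \emph{good} if $\mathcal{T}^{p(g,k)-h}_{g,k}$ has a component on which $\eta$ is generically finite and whose general member has source of gonality at least four.

We first recall the deformation theory of an immersion $f\colon B\to X$ of genus $h$, cf.\ \cite[\S 4]{bht}, \cite[\S 2]{huy-kem}. Locally $B$ is a divisor in $X$, and one deforms $f$ by varying its local equation. The normal sheaf $N_f$ is thus a line bundle, and $N_f\simeq\omega_B$ by adjunction. The map $\Def(f)\to\Def(X)$ has relative tangent space $H^0(N_f)$ and relative obstruction space $H^1(N_f)$. As $\Def(X)$ is smooth of dimension $20$, this gives
\begin{equation}\label{bound}
\dim\Def(f)\geq 20+\chi(\omega_B)=19+h .
\end{equation}
A section of $N_f$ smooths a node to first order exactly when it does not vanish there. The locus $\Def(X,f_*B)\subset\Def(X)$ over which $\mathcal{O}_X(f_*B)$ extends is smooth of dimension $19$, and its very general member has Picard number one, by the local Torelli theorem, \cite[Ch.\ 6]{huybrechts}.

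\begin{lem}\label{smooth}
The space $\Def(f)$ is smooth over $\Def(X,f_*B)$, of relative dimension $h$.
\end{lem}
\begin{proof}
In any deformation of $f$, multiplying the local equations of the branches gives a deformation of the divisor $f_*B$. So $\Def(f)$ maps to $\Def(X,f_*B)$. The differential of this map has kernel $H^0(\omega_B)$, of dimension $h$, and target of dimension $19$. By \eqref{bound}, the differential is surjective and $\Def(f)$ is smooth.
\end{proof}

\begin{lem}\label{smoothing}
Let $f\colon B\to X$ be an isolated immersion of genus $h$ with $f_*B\in|kL|$, where $L$ is primitive and $L^2=2g-2\geq 4$. Suppose that
\begin{enumerate}
\item[\textup{(a)}] some point of $X$ has exactly one preimage in $B$;
\item[\textup{(b)}] each separating node of $B$ cuts off a subcurve $A$ such that the class of $f_*A$ is not a rational multiple of $L$.
\end{enumerate}
Then a very general small deformation of $f$ is a point of $\mathcal{T}^{p(g,k)-h}_{g,k}$, and $\eta$ is generically finite on the component containing it. If $h\leq 17$, then $(g,k,h)$ is good.
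\end{lem}
\begin{proof}
No node persists over the whole of $\Def(f)$. Indeed, at a non-separating node some section of $\omega_B$ does not vanish, and this section is unobstructed by Lemma \ref{smooth}. If a separating node persisted, the same lemma would show that the class $f_*A$ stays algebraic on all of $\Def(X,f_*B)$, contrary to (b).

Since $\Def(f)$ is smooth, its very general member $f'\colon B'\to X'$ therefore has $B'$ smooth and $\Pic(X')=\Z L'$, where $L'$ deforms $L$. The bundle $L'$ is ample, as it has positive square and an effective multiple. By (a), $f$ is a closed embedding over some open set meeting $f(B)$. This persists under small deformations, so $f'$ is birational onto its image. Thus $(f',L')$ is a point of $\mathcal{T}^{p(g,k)-h}_{g,k}$, and it is isolated in its fibre of $\eta$. This proves generic finiteness.

The image of the component has dimension $19+h$. The curves of gonality at most three form a closed subset of $\mathcal{M}_h$ of dimension at most $2h+1$, which is smaller than $19+h$ for $h\leq 17$.
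\end{proof}

The next lemma reduces both theorems to the smallest value of $h$. This reduction appears in \cite[\S 3]{kemeny}, where it relies on the nodality theorem of \cite{ded-sern}. We need just one pair of transverse branches, which we produce by the classical argument of separating points, cf.\ \cite{harris}, \cite{ded-sern}.

\begin{lem}\label{up}
If $(g,k,h)$ is good and $h<p(g,k)$, then $(g,k,h+1)$ is good.
\end{lem}
\begin{proof}
Take an isolated member $f\colon D\to X$ of $\mathcal{T}^{p(g,k)-h}_{g,k}$ with $D$ of gonality at least four. These conditions are open. As $h<p(g,k)$, the map $f$ is not an embedding, so $f(x)=f(y)$ for two points $x\neq y$.

We may assume that the branches at $x$ and $y$ are transverse. For suppose they are tangent. As $D$ is not hyperelliptic, some section of $N_f\simeq\omega_D$ vanishes at $x$ and not at $y$. By Lemma \ref{smooth} it is tangent to a deformation $f_t$ with $X$ fixed. Write the two branches of $f_t$ as graphs over a local coordinate $u$ vanishing at $f(x)$, and let $d(u,t)$ be their difference. Then $\partial_t d(0,0)\neq 0$, so $d$ is a unit times $t-\tau(u)$ for some function $\tau$ with $\tau(0)=0$. Since $f$ is birational onto its image, $\tau$ is not identically zero. Hence $\tau'(u)\neq 0$ for small $u\neq 0$, and the two branches of $f_{\tau(u)}$ cross transversally over $u$.

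Identifying $x$ with $y$ now gives an immersion $B\to X$ of an irreducible stable curve of genus $h+1$. It is isolated, because a deformation with $B$ fixed normalizes to a deformation of $f$ with $D$ fixed. So Lemma \ref{smoothing} applies to it. Moreover $B$ is not a limit of smooth curves of gonality at most three. Otherwise the limiting admissible cover, \cite[\S 3G]{harris-morrison}, would restrict to a nonconstant map $D\to\proj^1$ of degree at most three.
\end{proof}

It remains to build isolated immersions of genus $12$ or $13$ in the required classes. We use a variant of Kemeny's criterion for attaching curves, \cite[\S 3]{kemeny}.

\begin{prop}\label{glue}
Let $f\colon B=C\cup Z\to Y$ be an immersion extending the inclusion of the curve $C$ of Corollary \ref{seed}. Suppose that either
\begin{enumerate}
\item[\textup{(i)}] $Z$ is a tree of smooth rational curves, joined to $C$ at three points of one component; or
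\item[\textup{(ii)}] $Z$ is a smooth elliptic curve with trees of smooth rational curves attached, each at one point, and $Z$ is joined to $C$ at one point of the elliptic curve.
\end{enumerate}
Then $f$ is isolated. Its genus is $13$ in case \textup{(i)} and $12$ in case \textup{(ii)}.
\end{prop}
\begin{proof}
Put $W:=C\cap Z\subset B$. Then $H^0(Z,\omega_Z(-W))=0$. Indeed, $\omega_Z$ has no sections in case (i), and in case (ii) its sections are the regular differentials on the elliptic curve, extended by zero.

Let $f_t\colon B_t\to Y_t$ be a deformation whose family of stable models is trivial. The stabilization of $B$ is an isomorphism near $C$, so $B_t=C\cup Z_t$, glued at the fixed points $W\subset C$. As $C\hookrightarrow Y$ is isolated, we have $Y_t=Y$ and $f_t|_C=f|_C$. Thus $f_t|_{Z_t}$ is a deformation of the pointed immersion $(Z,W)\to Y$ which fixes $Y$ and the images of the marked points. The space of such deformations has tangent space $H^0(N_{f|_Z}(-W))=H^0(\omega_Z(-W))=0$. Hence $f_t$ is trivial.
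\end{proof}

The curves $Z$ of type (ii) will be formed as follows. For $e\geq 1$ choose a connected \'etale cover $E_e\to E$ of degree $e$, and join $E_e$ to $C$ at one point lying over $C\cap E$. The point $s_i\cap E$ has $e$ preimages in $E_e$. So for each $i$ we can attach up to $e$ separate copies of $s_i$ to $E_e$, and to a copy of $s_i$ we can attach a chain of fibre components which meets it. All these intersections are transverse in $Y$, so the result is an immersion.

\begin{proof}[Proof of Theorem \ref{prim}]
For $0\leq j\leq 6$, let $T_j$ be the sum of $c_0+s_0+b_0$ and the first $j$ curves in the list $b_2,b_4,b_6,c_3,c_6,c_2$. By \eqref{cycles} this is a chain, with
$$T_j^2=-2,\qquad T_j\cdot F=1,\qquad T_j\cdot H=j+3 .$$
Given $g\geq 13$, write $g=13+7e+j$ with $e\geq 0$ and $0\leq j\leq 6$, and put
$$L:=H+eF+T_j .$$
Since $H\cdot F=6$, we have $L^2=24+14e+2j=2g-2$.

If $13\leq g\leq 19$, then $e=0$, and we join $Z=T_j$ to $C$ at the three points of $C\cap s_0$. This is of type (i). If $g\geq 20$, then $e\geq 1$, and we let $Z$ be $E_e$ with one copy of $T_j$ attached through $s_0$. This is of type (ii). For $g=17$ we have a second choice, of type (ii), namely $L=H+F$ and $Z=E$.

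In each case Proposition \ref{glue} gives an isolated immersion $C\cup Z\to Y$ of class $L$. We check the hypotheses of Lemma \ref{smoothing}. The class $L$ is primitive since $L\cdot a_1=1$. Condition (a) holds at a general point of $C$. A separating node cuts off either a subchain of $T_j$ or the curve $C$. The former has square $-2$, so is not a multiple of $L$. Nor is $H$, since $H\cdot a_1=L\cdot a_1=1$ and $H^2\neq L^2$.

So $(g,1,13)$ is good for $13\leq g\leq 19$, and $(g,1,12)$ is good for $g=17$ and for $g\geq 20$. As $h\leq g$, Lemma \ref{up} gives all the remaining cases.
\end{proof}

For divisible classes we use the other six sections.

\begin{proof}[Proof of Theorem \ref{nonprim}]
Put $P_0:=0$. For $1\leq j\leq 5$, let $P_j$ be the chain formed by the first $j+1$ curves in the list $b_2,b_4,b_6,b_1,b_3,b_5$. In all cases $2S\cdot P_j+P_j^2=2j$. Given $g\geq 7$, write $g=6m-5+j$ with $m\geq 2$ and $0\leq j\leq 5$, and put
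$$L:=S+mF+P_j .$$
Then $L^2=-12+12m+2j=2g-2$, and $L$ is primitive since $L\cdot a_1=1$. For $k\geq 2$ we have
$$kL-H=eF+(k-1)S+kP_j+a_3,\qquad e:=km-3\geq k-1\geq 1 .$$
Form $Z$ by attaching to $E_e$ exactly $k-1$ copies of each of $s_1,\dots,s_6$, and attaching $a_3$ to one copy of $s_3$. If $j\geq 1$, also attach a copy of $P_j$ to each of the $k-1$ copies of $s_2$, and one more to a copy of $s_4$.

This $Z$ is of type (ii), so $C\cup Z\to Y$ is an isolated immersion of genus $12$ and class $kL$. Condition (a) of Lemma \ref{smoothing} again holds at a general point of $C$. A separating node cuts off either a tree of rational curves embedded in $Y$ or the curve $C$. The former has square $-2$, so is not a multiple of $L$. Nor is $H$, since $H\cdot a_1=L\cdot a_1=1$, whereas $H\cdot a_3=3$ and $L\cdot a_3=1$. Therefore $(g,k,12)$ is good, and Lemma \ref{up} completes the proof.
\end{proof}

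\end{document}
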